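# A short proof of Whiteley's maximality conjecture in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clinch, Jackson and Tanigawa proved that the generic $C_2^1$-cofactor matroid is the unique maximal abstract 3-rigidity matroid. We give a short, self-contained proof, consisting of one partial fraction computation and one induction on circuits. The proof works over every field. It also shows that X-replacement and double V-replacement preserve independence.

## 1. Introduction

Let $V$ be a finite ordered set. For $X\subseteq V$, let $K(X)$ be the set of two-element subsets (edges) of $X$. We identify a graph with its edge set $G\subseteq K(V)$. We write $V(G)$ for the set of vertices covered by $G$, and $G-u$ for the set of edges of $G$ avoiding the vertex $u$.

Following Graver [7], a matroid $M$ on $K(V)$ is an *abstract 3-rigidity matroid* if the following hold for all $E_1,E_2\subseteq K(V)$, where $X_i=V(E_i)$.

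- **(R1)** If $|X_1\cap X_2|\le 2$, then $\operatorname{cl}_M(E_1\cup E_2)\subseteq K(X_1)\cup K(X_2)$.
- **(R2)** If $|X_1\cap X_2|\ge 3$ and $\operatorname{cl}_M(E_i)=K(X_i)$ for $i=1,2$, then $\operatorname{cl}_M(E_1\cup E_2)=K(X_1\cup X_2)$.

Call $M$ *$K_5$-cyclic* if every edge of every copy of $K_5$ lies in the closure of the other nine. Every abstract 3-rigidity matroid is $K_5$-cyclic. Indeed, (R1) with $E_2=\emptyset$ shows that complete graphs are closed, and then (R2) applies to two copies of $K_4$ sharing a triangle.

Fix a field $k$. Give each $v\in V$ a point $p_v=(x_v,y_v)$ whose coordinates are indeterminates, and let $\mathbb F=k(x_v,y_v:v\in V)$. Put $D(x,y)=(x^2,xy,y^2)$. For distinct $i,j\in V$, let $R_{ij}\in(\mathbb F^3)^V$ have $D(p_j-p_i)$ in block $i$, $-D(p_j-p_i)$ in block $j$, and zeros elsewhere. The *row* of an edge $e=ij$ with $i<j$ is $R_e=R_{ij}$.

The rows represent the *generic $C_2^1$-cofactor matroid* $\mathcal C$ on $K(V)$. Taking $k=\mathbb Q$ gives the usual matroid, defined by generic points of $\mathbb R^2$. We write $r$ and $\operatorname{cl}$ for rank and closure in $\mathcal C$, and $\langle G\rangle$ for the span of the rows of $G$. Circuits and independence refer to $\mathcal C$ unless another matroid is named.

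**Theorem 1.** *The matroid $\mathcal C$ is an abstract 3-rigidity matroid in which every copy of $K_5$ is a circuit. Every $K_5$-cyclic matroid $M$ on $K(V)$ satisfies*
$$r_M(E)\le r(E)\qquad\text{for all }E\subseteq K(V).$$
*In particular, in the weak order, $\mathcal C$ is the unique maximal abstract 3-rigidity matroid on $K(V)$. It is also the unique maximal matroid on $K(V)$ in which every copy of $K_5$ is a circuit.*

### Previous work

Graver [7] proved the analogous maximality statements in dimensions one and two. Whiteley [9] showed that $\mathcal C$ is an abstract 3-rigidity matroid and conjectured its maximality. He also proved that 0-extension, 1-extension, vertex splitting and X-replacement preserve independence.

Clinch, Jackson and Tanigawa [2, Theorems 1.2 and 3.6] proved both maximality assertions of Theorem 1 for $k=\mathbb Q$. They used them in [3] to determine the rank function of $\mathcal C$. To my knowledge theirs is the only previous proof, and it is the one cited in the survey [4] and in the recent papers [1, 8].

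The paper [2] has 50 pages. It builds on Whiteley's four operations and establishes a fifth, double V-replacement. This requires an analysis of frameworks with two degrees of freedom, a division into five types, projective normalisation, and explicit polynomial computations.

### What is new

The contribution here is the proof, which uses no earlier result about rigidity or cofactor matroids. It has two new ingredients.

1. A closed formula for the dependence on $K_5$ reduces the analysis of a vertex of degree at most five to comparing poles along a line (Lemma 4).
2. The induction carries only the ratio of two coefficients in the dependence of a single circuit (Proposition 5). This replaces the study of motion spaces.

As a by-product, $\mathcal C$ does not depend on the field (Corollary 6).

Some ideas are inherited. The outer induction on a vertex of small degree is that of [7, 2]. Alternative (ii) of Lemma 4 corresponds to the "bad motions" of [2]. The idea of exploiting their dependence on few points, by deleting a second vertex of small degree, also comes from [2]. Finally, relations (5) and (6) below are familiar from resonance varieties of line arrangements, where alternative (ii) appears as the non-local component of the braid arrangement [5, 6]. No result of that theory is needed.

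## 2. The dependence on $K_5$, and counting

Write $[ijm]=\det(p_j-p_i,\,p_m-p_i)$. For a five-element set $X\subseteq V$ and an edge $ij\in K(X)$, put
$$w^X_{ij}=\frac{R_{ij}}{\prod_{m\in X\setminus\{i,j\}}[ijm]}.$$
Exchanging $i$ and $j$ changes the sign of both numerator and denominator, so $w^X_{ij}=w^X_{ji}$.

**Lemma 2.** *For each vertex $i$, any three of the vectors $D(p_j-p_i)$, $j\ne i$, are linearly independent. For each five-element set $X\subseteq V$,*
$$\sum_{e\in K(X)}w_e^X=0.\tag{1}$$
*Consequently every circuit has minimum degree at least four, and every copy of $K_5$ is a circuit.*

*Proof.* Fix $i$ and write $p_j-p_i=c_j(1,t_j)$. The $c_j$ are nonzero, the $t_j$ are distinct, and $D(p_j-p_i)=c_j^2(1,t_j,t_j^2)$. The Vandermonde determinant gives the first assertion, and hence the bound on the minimum degree.

For $i\in X$, block $i$ of the sum in (1) equals
$$\frac1{\prod_{j\in X-i}c_j}\ \sum_{j\in X-i}\frac{(1,t_j,t_j^2)}{\prod_{m\in X\setminus\{i,j\}}(t_m-t_j)}.$$
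Up to sign, the sum is the coefficient of $t^3$ in the Lagrange interpolation of $(1,t,t^2)$ at the four nodes $t_j$, so it is zero. This proves (1). Thus $K_5$ is dependent, and by the degree bound no proper subset of it is a circuit. ∎

Let $M$ be any $K_5$-cyclic matroid, for example $\mathcal C$. If a vertex $u$ has neighbourhood $N$ in a graph $G$, then $K(N)$ and any three edges from $u$ to $N$ span all edges from $u$ to $N$. Hence
$$r_M\big(G\cup K(N)\big)\le r_M\big((G-u)\cup K(N)\big)+3.\tag{2}$$
By induction, $r_M(K(X))\le 3|X|-6$ whenever $|X|\ge3$.

**Lemma 3.** *Every circuit $C$ has a vertex of degree at most five. If $K(V(C))\not\subseteq\operatorname{cl}(C)$, then $C$ has at least six such vertices.*

*Proof.* Let $n=|V(C)|$. We have $|C|=r(C)+1\le 3n-5$, so the average degree is less than six. Under the extra hypothesis, $|C|\le 3n-6$, so $\sum_{v\in V(C)}(6-\deg v)\ge12$. Each summand is at most two by Lemma 2. ∎

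**Standing notation.** Suppose that $u$ is a vertex of degree $d\in\{4,5\}$ in a circuit $C$. Let $\sum_{e\in C}\omega_eR_e=0$ be the dependence on $C$, so that every $\omega_e$ is nonzero. Let $N$ be the neighbourhood of $u$ in $C$, and put
$$H=C-u,\qquad K=K(N),\qquad \lambda=\sum_{e\in H}\omega_eR_e=-\sum_{e\in C\setminus H}\omega_eR_e .$$
Then $H$ is independent and $\lambda\neq0$. By (2),
$$|H|+d-1=r(C)\le r(C\cup K)\le r(H\cup K)+3.\tag{3}$$
Our aim is to show that equality holds throughout (3). Maximality follows quickly from this.

## 3. A vertex of degree four or five

For a subspace $U\subseteq(\mathbb F^3)^V$ and an edge set $E$, let $r_U(E)=\dim\big((U+\langle E\rangle)/U\big)$ be the rank of $E$ modulo $U$.

**Lemma 4.** *In the standing notation, $\lambda\in\langle K\rangle$. Moreover, let $U$ be a subspace with $\lambda\in U\subseteq\langle H\rangle$ that is spanned by vectors whose entries do not involve $p_u$. Then one of the following holds.*

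- **(i)** *$r_U(K)\le d-4$.*
- **(ii)** *$d=5$, and there is a four-element set $B\subset N$ such that $r_U(K(B))\ge2$ and $w^N_g-w^N_h\in U$ for any two disjoint edges $g,h\in K(B)$.*

*Proof.* Let $\Lambda$ be the space of those linear combinations of the $d$ rows of $C\setminus H$ whose block $u$ is zero. Then $\lambda\in\Lambda$, and $\dim\Lambda\le d-3$ by Lemma 2. For each four-element set $B\subseteq N$, identity (1) gives
$$\lambda_B:=\sum_{e\in K(B)}w_e^{B+u}=-\sum_{i\in B}w_{ui}^{B+u}\in\Lambda\cap\langle K\rangle .$$
The nonzero blocks of $\lambda_B$ are exactly those indexed by $B$. So the vectors $\lambda_B$ are nonzero and pairwise non-proportional, and therefore span $\Lambda$. This proves that $\lambda\in\langle K\rangle$.

Let $\mathbb F_0=k(x_v,y_v:v\ne u)$. We regard the elements of $\mathbb F_0$ as constants and $z=p_u$ as a variable point. By hypothesis, $U$ is the kernel of a constant matrix $P$. For $e=ij\in K$ with $i<j$, put $\ell_e(z)=\det(p_j-p_i,\,z-p_i)$. This affine function vanishes on the line $L_e$ through $p_i$ and $p_j$. These lines are distinct.

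**Degree four.** Here $\lambda$ is a nonzero multiple of $\lambda_N$, so
$$0=P\lambda_N=\sum_{e\in K}\frac{c_e\,PR_e}{\ell_e(z)}$$
for some nonzero constants $c_e$. Multiplying by $\ell_e(z)$ and restricting $z$ to $L_e$ gives $PR_e=0$ for each $e\in K$. Thus (i) holds.

**Degree five: comparing poles.** Write $N=\{1,\dots,5\}$, and define constant vectors
$$a_e=Pw_e^N\quad(e\in K),\qquad \sigma_i=\sum_{j\in N-i}a_{ij}\quad(i\in N).$$
The span of the $a_e$ has dimension $r_U(K)$. Directly from the definitions,
$$P\lambda_{N-m}=\sum_{e\in K(N-m)}\frac{\ell_e(p_m)}{\ell_e(z)}\,a_e\qquad(m\in N).\tag{4}$$
Since $\dim\Lambda\le2$ and $P$ kills the nonzero vector $\lambda\in\Lambda$, we have $\dim P\Lambda\le1$. Hence the exterior product $P\lambda_{N-3}\wedge P\lambda_{N-1}$ is zero.

Multiply this identity by $\ell_{12}(z)$ and restrict it to $L_{12}$ by setting $z=p_1+t(p_2-p_1)$. By (4), $\ell_{12}(z)P\lambda_{N-3}$ becomes $\ell_{12}(p_3)a_{12}$, while $P\lambda_{N-1}$ has no pole along $L_{12}$. We obtain
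$$\sum_{e\in K(\{2,3,4,5\})}\frac{a_{12}\wedge a_e}{1-t/t_e}=0,$$
where $t_e\neq0$ is the parameter of the point $L_e\cap L_{12}$.

We have $t_{23}=t_{24}=t_{25}=1$. The four values $1,t_{34},t_{35},t_{45}$ are distinct, because no three of $p_1,\dots,p_5$ are collinear. The poles at $t=t_{34}$ and $t=1$ therefore give $a_{12}\wedge a_{34}=0$ and $a_{12}\wedge(a_{23}+a_{24}+a_{25})=0$. Since the labelling of $N$ was arbitrary,
$$a_e\wedge a_f=0\quad\text{whenever } e\cap f=\emptyset,\tag{5}$$
$$a_e\wedge\sigma_i=0\quad\text{whenever } i\in e.\tag{6}$$

**Degree five: solving (5) and (6).** Colour each edge $e\in K$ with $a_e\ne0$ by the one-dimensional space spanned by $a_e$. Leave the other edges uncoloured. Assume that (i) fails, so that at least two colours occur. By (5), disjoint coloured edges have the same colour. By (6), $\sigma_i=0$ at every vertex $i$ where two different colours meet.

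The coloured edges do not all contain one vertex $i$. Otherwise $\lambda_{N-i}\in U\subseteq\langle H\rangle$ by (4), and the proper subset $C\setminus\{ui\}$ of $C$ would be dependent. Nor do the coloured edges form a triangle, since at a corner where two colours meet, $\sigma_i$ would be a sum of two independent vectors.

So there are two disjoint coloured edges, say $12$ and $34$. Call their common colour *red*, and call an edge *dark* if it has a colour other than red. Dark edges exist. Each of them meets both $12$ and $34$, so it lies on the four-cycle $13,32,24,41$.

At either end $i$ of a dark edge there is also a red edge, so $\sigma_i=0$. This forces a second dark edge at $i$. Hence all four edges of the cycle are dark. Every edge $i5$ is now disjoint from both a red edge and a dark edge, so it is uncoloured. The equations $\sigma_1=\sigma_2=\sigma_3=0$ therefore read
$$a_{12}+a_{13}+a_{14}=0,\qquad a_{12}+a_{23}+a_{24}=0,\qquad a_{13}+a_{23}+a_{34}=0 .$$

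Since $a_{12}$ and $a_{13}$ are independent, the first equation shows that $a_{13}$ and $a_{14}$ are independent. The first two equations give
$$(a_{13}-a_{24})+(a_{14}-a_{23})=0.$$
By (5), the two brackets are multiples of $a_{13}$ and $a_{14}$ respectively, so both vanish. The first and third equations then give $a_{12}=a_{34}$. Thus (ii) holds with $B=\{1,2,3,4\}$. ∎

## 4. The induction

Alternative (ii) provides relations between two rows whose coefficients involve only five points. The following definition isolates this feature.

A *coupling* is a triple $(G,e,f)$, consisting of a graph $G$ and two disjoint edges $e,f$, such that

- $R_e\notin\langle G\rangle$, and
- $\langle G\rangle$ contains a vector $\delta=\alpha R_e+\beta R_f$, where $\alpha$ and $\beta$ are nonzero and involve only the points $p_v$, $v\in A$, for some five-element set $A$ with $e\cup f\subseteq A\subseteq V$.

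**Proposition 5.**

- **(a)** *If $u$ has degree $d\le5$ in a circuit $C$, then, in the standing notation, $r(H\cup K)=|H|+d-4$ and $K\subseteq\operatorname{cl}(C)$.*
- **(b)** *If $(G,e,f)$ is a coupling, then $K(e\cup f)\subseteq\operatorname{cl}(G+e)$.*

*Proof.* We use simultaneous induction on the number $n$ of vertices of $C$ in (a), and of $G+e+f$ in (b). For each $n$ we prove (a) first.

**(a)** Apply Lemma 4 with $U=\langle H\rangle$. Suppose that (ii) holds. Choose $g\in K(B)$ with $R_g\notin U$, and let $h=B\setminus g$. Then $(H,g,h)$ is a coupling, with $A=N$ and $\delta=w_g^N-w_h^N$. It has fewer than $n$ vertices, so by induction $K(B)\subseteq\operatorname{cl}(H+g)$. This contradicts $r_U(K(B))\ge2$.

Hence (i) holds, that is, $r(H\cup K)\le|H|+d-4$. So equality holds throughout (3), which gives both assertions.

**(b)** Let $\delta$ and $A$ be as in the definition. We may shrink $G$ until it is minimal subject to $\delta\in\langle G\rangle$. Then $G$ is independent, and so is $G+e$. Also $f\notin G$, since $R_e\notin\langle G\rangle$. The set $C=G+e+f$ thus has a unique dependence up to scaling, namely
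$$\delta+\sum_{g\in G}\omega_gR_g=0,$$
and all its coefficients are nonzero. Hence $C$ is a circuit, and $\operatorname{cl}(C)=\operatorname{cl}(G+e)$.

If $K(V(C))\subseteq\operatorname{cl}(C)$, we are done. Otherwise Lemma 3 provides a vertex $u$ of $C$ of degree $d\le5$ with $u\notin A$. Use the standing notation for $C$ and $u$, and put
$$G_0=G-u,\qquad U=\langle G_0\rangle+\mathbb F\delta .$$
Since $H=G_0+e+f$ is independent,
$$\langle H\rangle=U\oplus\mathbb FR_e.\tag{7}$$
We have $\lambda\in\delta+\langle G_0\rangle\subseteq U$. Since $u\notin A$, the space $U$ is spanned by vectors not involving $p_u$. So Lemma 4 applies to $U$.

It suffices to find a set $J\subseteq K$ such that
$$\delta\in\langle G_0\cup J\rangle\qquad\text{and}\qquad R_e\notin U+\langle J\rangle.\tag{8}$$
Indeed, $(G_0\cup J,e,f)$ is then a coupling with fewer than $n$ vertices. The induction hypothesis and part (a) give
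$$K(e\cup f)\subseteq\operatorname{cl}\big((G_0\cup J)+e\big)\subseteq\operatorname{cl}(C\cup K)=\operatorname{cl}(C)=\operatorname{cl}(G+e).$$

*Suppose that (i) holds.* Take $J=K$. Since $\lambda\in\langle K\rangle$ and $\delta\in\lambda+\langle G_0\rangle$, the first half of (8) holds. Moreover, by (7), (i) and (a),
$$\dim(U+\langle K\rangle)\le(|H|-1)+(d-4)<r(H\cup K).$$
By (7), this forces $R_e\notin U+\langle K\rangle$.

*Suppose that (ii) holds.* Since $r_U(K(B))\ge2$ and $r_U(H)=1$, there is an edge $g\in K(B)$ with $R_g\notin\langle H\rangle$. Put
$$h=B\setminus g,\qquad J=\{g,h\},\qquad \gamma=w_g^N-w_h^N\in U.$$
The space $U+\langle J\rangle=U+\mathbb FR_g$ meets $\langle H\rangle$ exactly in $U$. So it does not contain $R_e$, which is the second half of (8).

If $\gamma\in\langle G_0\rangle$, then $(G_0,g,h)$ is a coupling with fewer than $n$ vertices. By induction $K(B)\subseteq\operatorname{cl}(G_0+g)$, contradicting $r_U(K(B))\ge2$. Hence $\gamma\in U\setminus\langle G_0\rangle$, and therefore
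$$\delta\in\langle G_0\rangle+\mathbb F\gamma\subseteq\langle G_0\cup J\rangle .$$
This is the first half of (8). ∎

## 5. Proof of Theorem 1

**Maximality.** Let $M$ be $K_5$-cyclic. We prove $r_M(E)\le r(E)$ by induction on $|V(E)|$.

Let $C\subseteq E$ be any circuit of $\mathcal C$. By Lemma 3 it has a vertex $u$ of degree $d\le5$. The graph $H\cup K$ has fewer vertices than $E$. By (2), the induction hypothesis and Proposition 5(a),
$$r_M(C)\le r_M(H\cup K)+3\le r(H\cup K)+3=|H|+d-1=|C|-1 .$$
So $C$ is dependent in $M$. Consequently every $M$-independent subset of $E$ is independent in $\mathcal C$, and $r_M(E)\le r(E)$.

**The axioms.** Every copy of $K_5$ is a circuit of $\mathcal C$ by Lemma 2. That $\mathcal C$ satisfies (R1) and (R2) is due to Whiteley [9]. We include a proof for completeness.

For (R1), let $|X_1\cap X_2|\le2$ and let $e\notin K(X_1)\cup K(X_2)$. For $i=1,2$, choose a set $T_i\subseteq X_i$ of size $\min(3,|X_i|)$ containing $X_1\cap X_2$ and $e\cap X_i$. Let $F_i$ consist of the edges of $K(X_i)$ that meet $T_i$. Since $\mathcal C$ is $K_5$-cyclic, $F_i$ spans $K(X_i)$.

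In the graph $(F_1\cup F_2)+e$, every vertex outside $T_1\cup T_2$ has degree at most three. After these vertices are deleted, every remaining vertex outside $T_1\cap T_2$ has degree at most three. Deleting those as well leaves at most two vertices. Since circuits have minimum degree at least four, the graph contains no circuit. Hence $e\notin\operatorname{cl}(K(X_1)\cup K(X_2))$, which proves (R1).

For (R2), take an edge between $X_1\setminus X_2$ and $X_2\setminus X_1$. Its ends and three vertices of $X_1\cap X_2$ form a copy of $K_5$ whose other nine edges lie in $K(X_1)\cup K(X_2)$. Thus $K(X_1\cup X_2)\subseteq\operatorname{cl}(E_1\cup E_2)$. Equality holds because complete graphs are closed, by (R1). ∎

## 6. Two consequences

**Corollary 6.** *The matroid $\mathcal C$ does not depend on the field $k$.*

*Proof.* The matroids obtained from any two fields are both $K_5$-cyclic. By Theorem 1, each rank function is at most the other. ∎

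The next statement contains both X-replacement [9] and double V-replacement [2, Theorem 3.3]. For the former, take $S_1=S_2$ to be a pair of disjoint edges. For the latter, take two paths of length two with different middle vertices.

**Corollary 7.** *Let $u$ be a vertex of degree five in a graph $G$, with neighbourhood $X$. Let $S_1,S_2\subseteq K(X)\setminus G$ be sets of two edges each, such that no vertex lies on every edge of $S_1\cup S_2$. If $(G-u)\cup S_1$ and $(G-u)\cup S_2$ are independent, then so is $G$.*

*Proof.* Since $G-u$ is independent, a circuit in $G$ must contain $u$, with degree $d\in\{4,5\}$ and neighbourhood $N\subseteq X$. By Proposition 5(a), $K(N)$ has rank at most $d-4$ modulo $\langle G-u\rangle$.

If $d=5$, this contradicts the independence of $(G-u)\cup S_1$. If $d=4$, then $K(N)\subseteq\operatorname{cl}(G-u)$, so every edge of $S_1\cup S_2$ contains the single vertex of $X\setminus N$. This is again a contradiction. ∎

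## References

1. D. Bulavka and M. Tancer, *Maximal matroids and counterexamples*, arXiv:2606.14663 (2026).
2. K. Clinch, B. Jackson and S. Tanigawa, *Abstract 3-rigidity and bivariate $C_2^1$-splines I: Whiteley's maximality conjecture*, Discrete Analysis 2022:2, 50 pp.; arXiv:1911.00205.
3. K. Clinch, B. Jackson and S. Tanigawa, *Abstract 3-rigidity and bivariate $C_2^1$-splines II: Combinatorial characterization*, Discrete Analysis 2022:3, 32 pp.
4. J. Cruickshank, B. Jackson, T. Jordán and S. Tanigawa, *Rigidity of graphs and frameworks: a matroid theoretic approach*, arXiv:2508.11636 (2025).
5. M. Falk, *Arrangements and cohomology*, Ann. Comb. 1 (1997), 135–157.
6. M. Falk and S. Yuzvinsky, *Multinets, resonance varieties, and pencils of plane curves*, Compos. Math. 143 (2007), 1069–1088.
7. J. E. Graver, *Rigidity matroids*, SIAM J. Discrete Math. 4 (1991), 355–368.
8. B. Jackson, T. Jordán and S. Villányi, *Rank contributions of vertices in rigidity matroids of clique covered graphs*, arXiv:2607.26266 (2026).
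9. W. Whiteley, *Some matroids from discrete applied geometry*, in: Matroid Theory (Seattle, WA, 1995), Contemp. Math. 197, Amer. Math. Soc., 1996, 171–311.
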